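# A short proof of Koszul duality in quasi-abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savage extended the derived equivalence of Beilinson, Ginzburg and Soergel to Koszul monoids in a quasi-abelian category. We give a short proof of this theorem from the definitions. A single recursion identifies $A^!_n\otimes-$ with the internal Hom out of the generators of the $n$-th term of any linear resolution. It follows that the Koszul functor preserves and detects acyclicity, and that the counit of the Koszul adjunction is a quasi-isomorphism. The rest is formal. The proof also removes several hypotheses of the original theorem.

## 1. The theorem

### 1.1 Statement

Let $\mathcal E$ be a closed symmetric monoidal quasi-abelian category, and let $A=(A_n)_{n\ge0}$ be a graded monoid in $\mathcal E$. Put $k=A_0$, which need not be commutative, and $V=A_1$. Modules are left modules, bimodules are $k$-bimodules, and $\otimes$ means $\otimes_k$. *Acyclic* means strictly exact. A *quasi-isomorphism* is a chain map with acyclic cone.

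For $k$-modules $Y,X$, let $[Y,X]\in\mathcal E$ be the internal Hom of $k$-linear maps. If $Y$ is a bimodule, then $[Y,-]$ is right adjoint to $Y\otimes-$ on $k$-modules, and
$$[Y\otimes Z,X]=[Z,[Y,X]].\tag{1}$$

Put $Y^*=[Y,k]$. The bimodule $Y$ is *left dualisable* if the evaluation $Y\otimes Y^*\to k$ has a coevaluation satisfying the two zigzag identities. These identities say that $Y^*\otimes-$ is also right adjoint to $Y\otimes-$. So the canonical map gives an identification
$$Y^*\otimes X=[Y,X].\tag{2}$$
We use dualisability only through (2), which is also the form used in [Sa, §9]. (In [Sa] the factors of the evaluation are written in the other order. We use the order in which it is $k$-balanced for noncommutative $k$.)

We assume two conditions.

* **(D)** Every $A_n$ is left dualisable.
* **(K)** There is a strictly exact resolution $\cdots\to P^1\to P^0\to k\to0$ by projective graded $A$-modules in which each map $A\otimes P^n_n\to P^n$ is a strict epimorphism.

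Put $W=V^*$. Let $R$ be the kernel of the multiplication $\mu\colon V\otimes V\to A_2$, and let $R^\perp$ be the kernel of $W\otimes W=(V\otimes V)^*\to R^*$. The *quadratic dual* is $B=A^!=T_k(W)/(R^\perp)$. Thus
$$B_n=\operatorname{coker}\Big(\bigoplus_{a+b=n-2}W^{\otimes a}\otimes R^\perp\otimes W^{\otimes b}\longrightarrow W^{\otimes n}\Big).\tag{3}$$

For a complex $M$ of graded modules, $M^i_j$ is the part in cohomological degree $i$ and internal degree $j$. Each $M_j$ is a complex of $k$-modules. Consider the following full subcategories of complexes of graded modules.

| Category | Condition |
|---|---|
| $C^\downarrow(A)$ | for some $a,b$: $M^i_j=0$ unless $i\ge a$ and $i+j\le b$ |
| $C^\uparrow(B)$ | for some $a,b$: $N^p_q=0$ unless $p+q\ge a$ and $p\le b$ |
| $C^{\le}(A)$ | $M_j=0$ for $j\gg0$ |
| $C^{\ge}(B)$ | $N_q=0$ for $q\ll0$ |

Then $C^\downarrow\subset C^\le$ and $C^\uparrow\subset C^\ge$. Write $D^\downarrow,D^\uparrow,D^\le,D^\ge$ for the localisations at quasi-isomorphisms. All four categories of complexes are closed under shifts and cones, so the localisations are Verdier quotients of the corresponding homotopy categories.

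**Theorem.** *Under* (D) *and* (K) *there are equivalences of triangulated categories*
$$D^\downarrow(A)\simeq D^\uparrow(A^!)\qquad\text{and}\qquad D^\le(A)\simeq D^\ge(A^!).$$

A left dualisable Koszul monoid in the sense of [Sa] satisfies (D) and (K) by definition. So the first equivalence contains the main theorem of that paper, [Sa, Theorem 9.1].

### 1.2 Previous results

Beilinson, Ginzburg and Soergel proved the first equivalence for left finite Koszul rings with semisimple $A_0$ [BGS, Theorem 2.12.1]. Savage [Sa] proved it for $\mathcal E$ bicomplete with enough flat projectives, assuming in addition that $A$ and $A^!$ are *pre-Koszul*. That condition includes self-injectivity of $A_0$ and a generation criterion for graded modules. I know of no other proof in the quasi-abelian setting.

Both proofs have five steps:

1. Show that $A$ is quadratic.
2. Construct the Koszul complex, using the intersections $\bigcap V^{\otimes a}\otimes R\otimes V^{\otimes b}$, and prove it exact.
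3. Show that $A^!$ is Koszul, which gives a second exact complex.
4. Show that each of two functors $F$ and $G$ preserves acyclicity.
5. Compute both $FG$ and $GF$.

Steps 4 and 5 use spectral sequences, which Savage forms in an abelian envelope, the left heart.

There are other proofs in the abelian case. Mazorchuk, Ovsienko and Stroppel treat positively graded categories over a field [MOS, Theorem 30]. For quiver algebras, Bouhada, Huang, Lin and Liu replace the spectral sequences by an acyclic assembly lemma [BHL, BHLL]. That elementary method, as set out in [BHL], still uses the Koszul complex, its dual, and both composites.

Positselski [Po, Appendix A] develops homogeneous duality through acyclic twisting cochains, and points out that a one-sided bound on the internal degree suffices. To apply this to $A$ and $A^!$, one first needs the acyclicity supplied by the classical theory of Koszul algebras.

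### 1.3 What is new

The contribution is a shorter route, which is also shorter for ordinary rings.

* **One recursion replaces steps 1–3** (Proposition 3). It works directly with the resolution given in (K). We need no Ext groups, intersections, double duals, bimodule structure on the resolution, or Koszulity of $A^!$. The same recursion proves that $A^!_n$ is flat.
* **Only half of steps 4 and 5 is carried out.** We show that $F$ detects acyclicity as well as preserving it. The statements about $G$ and $GF$ then follow formally. No spectral sequence or abelian envelope is needed.
* **The hypotheses are weaker.** We drop bicompleteness, enough flat projectives, and the pre-Koszul conditions on $A$ and $A^!$. Section 6 shows that this adds basic examples.

Several ingredients are known. The functors and their adjunction are those of [BGS], up to signs. The operator $\theta$ in §4 and the finite filtrations by internal degree come from the twisting cochain formalism, as in [Po]. Proposition 3 is a version with coefficients of the classical description of the quadratic dual as diagonal Ext; see [Pr] and [PP, Chapter 1]. The last step is the standard observation that a conservative left adjoint with invertible counit is an equivalence.

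## 2. Standard facts

We use only the following generalities, and no result of Koszul theory.

**Modules.** Kernels and cokernels of graded modules are computed degreewise in $\mathcal E$. Hence acyclicity and quasi-isomorphisms can be tested in $\mathcal E$, one internal degree at a time. Tensor products preserve cokernels. The functor $[Y,-]$ preserves kernels, and $[-,X]$ turns cokernels into kernels.

**Induction and coinduction.** The induced module $B\otimes X$ satisfies $\operatorname{Hom}_B(B\otimes X,N)=\operatorname{Hom}_k(X,N)$, and likewise for $A$. For a graded $k$-module $X$ that is bounded above, the coinduced $A$-module is
$$[A,X]_j=\bigoplus_{m\ge0}[A_m,X_{j+m}].$$
The sum is finite, and $A$ acts through right multiplication on itself. Projection to the term $m=0$ gives $\operatorname{Hom}_A(M,[A,X])=\operatorname{Hom}_k(M,X)$.

For any graded $A$-module $M$, write
$$\rho\colon M_j\to[V,M_{j+1}]=W\otimes M_{j+1}$$
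for the adjoint of the action of $V$. On a coinduced module, $\rho$ is given by the maps
$$\rho\colon[A_m,X]\to[A_{m-1}\otimes V,X]=W\otimes[A_{m-1},X]\tag{4}$$
induced by multiplication. We put $A_m=0$ and $B_m=0$ for $m<0$.

**Complexes.** The acyclic complexes are those obtained by splicing kernel–cokernel pairs. They form a triangulated subcategory of the homotopy category, closed under isomorphism ([Sc, §1.2], [Bü, §10]). In particular, contractible complexes are acyclic, termwise split extensions of acyclic complexes are acyclic, and quasi-isomorphisms satisfy two-out-of-three.

**Lemma 1.** *Let $C$ be a complex with a finite termwise decomposition $C_0\oplus\dots\oplus C_l$ for which the differential is a triangular matrix. Regard each $C_n$ as a complex using the diagonal entry. If $C_1,\dots,C_l$ are acyclic, then the inclusion $C_0\to C$ or the projection $C\to C_0$, whichever is a chain map, is a quasi-isomorphism.*

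*Proof.* The map is termwise split, and its cokernel or kernel is an iterated termwise split extension of $C_1,\dots,C_l$. ∎

## 3. The recursion

Put $L_n=P^n_n$. This is only a left $k$-module.

**Lemma 2.** *We have $P^n=A\otimes L_n$ and $L_0=k$. For $t>0$, the part of $P$ in internal degree $t$,*
$$P_t\colon\quad 0\to L_t\to A_1\otimes L_{t-1}\to\dots\to A_t\otimes L_0\to0,$$
*is a contractible complex of $k$-modules. Moreover, $\mu^*$ identifies $A_2^*$ with $R^\perp$.*

*Proof.* The strict epimorphism $e\colon A\otimes L_n\to P^n$ has a section $\sigma$, because $P^n$ is projective. Since $e$ is invertible in degree $n$, the $A$-linear map $\sigma e$ is the identity on $L_n$, and hence everywhere. So $e$ is an isomorphism. Exactness in degree $0$ gives $L_0=k$.

The functor $M\mapsto M_t$ from graded $A$-modules to $k$-modules has a right adjoint, given by coinduction. By (2), this adjoint has components $A_m^*\otimes-$, so it preserves strict epimorphisms. Hence each $P^n_t$ is a projective $k$-module. For $t>0$ the complex $P_t$ is therefore a bounded acyclic complex of projectives. It splits, starting from the right end.

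The differential of $P$ restricts to maps $\delta\colon L_n\to V\otimes L_{n-1}$. By $A$-linearity it equals
$$A_m\otimes L_n\xrightarrow{1\otimes\delta}A_m\otimes V\otimes L_{n-1}\xrightarrow{\mathrm{mult}\otimes1}A_{m+1}\otimes L_{n-1}.\tag{5}$$
Exactness of $P_1$ identifies $L_1$ with $V$, and the last map of $P_2$ then becomes $\mu$. So $\mu$ is a strict epimorphism, that is, the cokernel of $R\to V\otimes V$. Applying $[-,k]$ gives the last assertion. ∎

For a $k$-module $X$ and $t\ge0$, consider the sequence
$$K_t(X)\colon\quad0\to[A_t,X]\to B_1\otimes[A_{t-1},X]\to\dots\to B_t\otimes[A_0,X]\to0.$$
Each map is $1\otimes\rho$, with $\rho$ as in (4), followed by the multiplication $B_n\otimes W\to B_{n+1}$.

**Proposition 3.** *There are isomorphisms in $\mathcal E$, natural in the $k$-module $X$,*
$$B_n\otimes X\cong[L_n,X]\qquad\text{and}\qquad K_t(X)\cong[P_t,X].$$
*Consequently:*

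1. *$B_n\otimes-$ preserves acyclic complexes;*
2. *for $t>0$, the complex $K_t(X)$ has a contracting homotopy in $\mathcal E$ that is natural in $X$.*

*Proof.* Put $\Phi_n=[L_n,-]$ and $\Phi_{-1}=0$. Define natural maps
$$\pi_n\colon\ \Phi_{n-1}(W\otimes X)=[V\otimes L_{n-1},X]\xrightarrow{[\delta,X]}\Phi_n(X),$$
with $\pi_0=0$. By (1) and (5), the complex $[P_t,X]$ has terms $\Phi_n([A_{t-n},X])$ and differentials $\pi_{n+1}\circ\Phi_n(\rho)$.

For $t>0$ this complex is contractible by Lemma 2. Since $[A_2,X]=R^\perp\otimes X$, its last terms form a cokernel sequence
$$\Phi_{t-2}(R^\perp\otimes X)\longrightarrow\Phi_{t-1}(W\otimes X)\xrightarrow{\ \pi_t\ }\Phi_t(X)\to0.\tag{6}$$
The first arrow is induced by $R^\perp\to W\otimes W$, followed by $\pi_{t-1}$.

The quadratic dual satisfies the same recursion. Indeed, $B_{t-1}\otimes W$ is the quotient of $W^{\otimes t}$ by all the relations in (3) except the one in the last two places. Imposing that relation and tensoring with $X$ gives a cokernel sequence
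$$B_{t-2}\otimes R^\perp\otimes X\longrightarrow B_{t-1}\otimes W\otimes X\xrightarrow{\ \mathrm{mult}\ }B_t\otimes X\to0.\tag{7}$$
Here the first arrow is induced by $R^\perp\to W\otimes W$, followed by multiplication.

Start from $B_0\otimes X=X=\Phi_0(X)$. Suppose that for $n<t$ we have natural isomorphisms $B_n\otimes-\cong\Phi_n$ carrying multiplication to $\pi_n$. They identify the first arrows of (6) and (7). Passing to cokernels gives such an isomorphism for $n=t$. This proves the first assertion by induction. The description of $[P_t,X]$ above then gives $K_t(X)\cong[P_t,X]$.

The functor $B_n\otimes-$ preserves cokernels, and the isomorphic functor $[L_n,-]$ preserves kernels. This proves statement 1. For statement 2, apply $[-,X]$ to a fixed contraction of $P_t$. ∎

## 4. The adjoint functors

For $M\in C^\le(A)$ and $N\in C^\ge(B)$, put
$$
\begin{aligned}
FM&=\bigoplus B_n\otimes M^i_j,&&\text{with this summand in bidegree }(i+j,\ n-j),\\
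GN&=\bigoplus\,[A_m,N^p_q],&&\text{with this summand in bidegree }(p+q,\ -q-m).
\end{aligned}\tag{8}
$$
Bidegrees are written as (cohomological, internal). In each internal degree only finitely many $n$, respectively $m$, occur.

Thus $FM$ is the $B$-module induced from $M$, and $GN$ is the $A$-module coinduced from $N$, after regrading by the involution $(i,j)\mapsto(i+j,-j)$. Ignore differentials for the moment, and let $\operatorname{Hom}^r$ denote module maps of bidegree $(r,0)$. Induction and coinduction give natural bijections
$$\operatorname{Hom}^r_B(FM,N)\ \cong\ \prod_{i,j}\operatorname{Hom}_k\big(M^i_j,N^{i+j+r}_{-j}\big)\ \cong\ \operatorname{Hom}^r_A(M,GN).\tag{9}$$
We write corresponding elements as $u\leftrightarrow f\leftrightarrow g$.

Let $\lambda\colon W\otimes N\to N$ be the action of $B_1$. Define
$$
\begin{aligned}
\partial&\colon B_n\otimes M^i_j\xrightarrow{1\otimes\rho}B_n\otimes W\otimes M^i_{j+1}\longrightarrow B_{n+1}\otimes M^i_{j+1},\\
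\partial'&\colon[A_m,N^p_q]\longrightarrow[V\otimes A_{m-1},N^p_q]=[A_{m-1},W\otimes N^p_q]\xrightarrow{\ \lambda\ }[A_{m-1},N^p_{q+1}],
\end{aligned}
$$
where the unlabelled arrows come from multiplication. By associativity, $\partial$ is $B$-linear and $\partial'$ is $A$-linear. Both have bidegree $(1,0)$.

The restriction of $u$ to $B_1\otimes M$ is $\lambda(1\otimes f)$. The component of $g$ in $[A_1,N]$ is $(1\otimes f)\rho$. Therefore $u\partial$ and $\partial'g$ correspond under (9) to the same map,
$$\theta f=\lambda\,(1\otimes f)\,\rho.$$

We have
$$\theta^2f=\lambda(1\otimes\lambda)\circ(1\otimes1\otimes f)\circ(1\otimes\rho)\rho=0.$$
Indeed, $(1\otimes\rho)\rho$ is adjoint to the action of $V\otimes V$, so it factors through $[A_2,M]=R^\perp\otimes M$. On the other hand, $R^\perp$ acts as zero on $N$. Taking $u=1_{FM}$ gives $\partial^2=0$, and taking $g=1_{GN}$ gives $\partial'^2=0$.

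The differentials $d_M$ and $d_N$ are module maps, so the maps they induce on $FM$ and $GN$ commute with $\partial$ and $\partial'$. Hence
$$d_{FM}=d_M+(-1)^i\partial\ \text{ on }B_n\otimes M^i_j,\qquad d_{GN}=d_N-(-1)^{p+q}\partial'\ \text{ on }[A_m,N^p_q]\tag{10}$$
are module maps of square zero.

For $r=0$, the conditions $d_Nu=u\,d_{FM}$ and $d_{GN}\,g=g\,d_M$ both translate under (9) into
$$d_Nf=f\,d_M+(-1)^i\theta f\quad\text{on }M^i.$$
So we have adjoint functors
$$F\colon C^\le(A)\rightleftarrows C^\ge(B)\colon G.$$
Let $\eta$ be the unit and $\varepsilon$ the counit. By construction, $\varepsilon_N\colon FGN\to N$ is the identity on the summand $B_0\otimes[A_0,N]=N$. By (10), $F$ commutes with shifts and cones.

The adjunction restricts to $C^\downarrow(A)\rightleftarrows C^\uparrow(B)$, as (8) shows:

* If $i\ge a$ and $i+j\le b$, then $(p,q)=(i+j,n-j)$ satisfies $p\le b$ and $p+q=i+n\ge a$.
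* If $p+q\ge a$ and $p\le b$, then $(i,j)=(p+q,-q-m)$ satisfies $i\ge a$ and $i+j=p-m\le b$.

## 5. Proof of the theorem

**Step 1: $M$ is acyclic if and only if $FM$ is acyclic.** For each $j$ there is a finite decomposition
$$(FM)_{-j}=\bigoplus_{n\ge0}B_n\otimes M_{j+n}.$$
The differential is triangular, because $d_M$ preserves $n$ and $\partial$ raises it. Up to reindexing, the diagonal blocks are the complexes $B_n\otimes M_{j+n}$.

Suppose that $M_{j'}$ is acyclic for all $j'>j$. By Proposition 3(1) and Lemma 1, $(FM)_{-j}$ is then acyclic if and only if $M_j$ is. If $M$ is acyclic, apply this to every $j$. If $M$ is not acyclic, apply it to the largest $j$ for which $M_j$ is not acyclic.

**Step 2: $\varepsilon_N$ is a quasi-isomorphism.** In internal degree $s$ there is a finite decomposition
$$(FGN)_s=\bigoplus_{t\ge0}C_t,\qquad C_t=\bigoplus_{n+m=t}B_n\otimes[A_m,N_{s-t}].$$
By (10), the differential on $B_n\otimes[A_m,N^p_q]$ is
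$$d_N+(-1)^{p+q}\,\partial-(-1)^{p+q}\,(1\otimes\partial').$$
The first two terms preserve $t$ and the third lowers it. By (4), $\partial$ is here the differential of $K_t(N^p_q)$.

For $t>0$, let $h$ be the contraction from Proposition 3(2). It is natural, so it commutes with $d_N$. Hence $(-1)^{p+q}h$ contracts the diagonal block $C_t$.

The block $C_0$ is the subcomplex $N_s$. By Lemma 1, its inclusion into $(FGN)_s$ is a quasi-isomorphism. The counit is a left inverse of this inclusion, so it is a quasi-isomorphism too.

**Step 3: conclusion.** Since $F$ commutes with cones, Step 1 shows that a chain map $v$ is a quasi-isomorphism if and only if $Fv$ is. Now use Step 2 and two-out-of-three.

* The identity $\varepsilon_{FM}\circ F\eta_M=1$ shows that $F\eta_M$, and hence $\eta_M$, is a quasi-isomorphism.
* If $w\colon N\to N'$ is a quasi-isomorphism, the identity $\varepsilon_{N'}\circ FGw=w\circ\varepsilon_N$ shows that $FGw$, and hence $Gw$, is one.

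So $F$ and $G$ descend to the localisations, where $\eta$ and $\varepsilon$ become natural isomorphisms. This applies to the pair $(C^\le,C^\ge)$ and to the pair $(C^\downarrow,C^\uparrow)$. The resulting equivalences are triangulated because $F$ commutes with shifts and cones. ∎

## 6. Two remarks

**Subcategories of the full derived categories.** We defined $D^\downarrow$ and $D^\uparrow$ as localisations, following [Sa, §9]. The theorem also holds if they are taken to be the full subcategories of the unbounded derived categories on the same objects.

To see this, note that a quasi-isomorphism $M\to M'$ with $M_j=0$ for $j>c$ remains one after composition with $M'\to M'/M'_{>c}$. Likewise, a quasi-isomorphism $N'\to N$ with $N_q=0$ for $q<c$ remains one after restriction to $N'_{\ge c}$. By the calculus of fractions, $D^\le(A)$ and $D^\ge(B)$ therefore embed fully faithfully in the unbounded derived categories. Now restrict the second equivalence of the theorem.

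**The weaker hypotheses add examples.** The pre-Koszul condition [Sa, Definition 5.4] requires the following: if a graded module $M$ lives in degrees $\ge0$ and $\operatorname{Hom}(M,A_0\langle n\rangle)=0$ for all $n\ne0$, then $M$ is generated in degree $0$. Here $\langle n\rangle$ places an object in degree $n$.

In $\mathbf{IndBan}_{\mathbb C}$, let $X$ be the inductive system
$$\ell^1\xrightarrow{S}\ell^1\xrightarrow{S}\ell^1\xrightarrow{S}\cdots,$$
where $S$ is the backward shift. No power of $S$ vanishes, so $X\neq0$. A morphism $X\to\mathbb C$ is a sequence of bounded functionals with $\varphi_n=\varphi_{n+m}S^m$ for all $m$. Each $\varphi_n$ then kills every standard basis vector, so $\operatorname{Hom}(X,\mathbb C)=0$.

If $A_0=\mathbb C$, the module $\mathbb C\oplus X\langle1\rangle$, with $A_{>0}$ acting as zero, violates the requirement. So no monoid in $\mathbf{IndBan}_{\mathbb C}$ with $A_0=\mathbb C$ is pre-Koszul.

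On the other hand, $\mathbb C$ is projective in $\mathbf{IndBan}_{\mathbb C}$, and exact complexes of finite-dimensional spaces split. Hence every ordinary Koszul algebra with $A_0=\mathbb C$ and finite-dimensional components satisfies (D) and (K) there. The theorem therefore covers, for example, ind-Banach modules over polynomial and exterior algebras.
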